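# On equivalences of cyclotomic categories $\mathcal O$ via a tilting ideal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of three theorems of Gordon and Losev on category $\mathcal O$ for the rational Cherednik algebras of type $G(\ell,1,n)$. The main one is the derived equivalence for parameters with integral difference. We obtain it from a deformed ideal of $\mathbb C[x,y]\#\mu_\ell$ and one comparison of highest weight covers, without Procesi bundles or the theory of Harish-Chandra bimodules. The same ideal gives the $\mathfrak S_\ell$-symmetry at every spherical parameter. A direct computation gives the comparison with parabolic category $\mathcal O$.

## 1. Introduction

Category $\mathcal O_p$ for a cyclotomic rational Cherednik algebra depends delicately on the parameter $p$. Rouquier conjectured that its derived category is unchanged by integral shifts of $p$. Gordon and Losev [GL] proved this by quantizing the McKay correspondence for a symplectic resolution.

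The parameter consists of a number $\kappa$ and an $\ell$-tuple $z$. We move them separately.

(a) A codimension one ideal of $\mathbb C[x,y]\#\mu_\ell$ is a tilting bimodule. Its $n$-th tensor power is rigid, so it deforms to a tilting bimodule between two Cherednik algebras. This permutes and shifts $z$ at will.

(b) After such shifts, changing the sign of $\operatorname{Re}\kappa$ can be made to reverse the whole highest weight order. Duality and the uniqueness of highest weight covers deal with that case.

### 1.1. Rational Cherednik algebras

Fix $\ell\ge2$ and let $W=G(\ell,1,n)=\mu_\ell^n\rtimes\mathfrak S_n$ act on $\mathfrak h=\mathbb C^n$, with basis $y_a$ and dual basis $x_a$. For a reflecting hyperplane $\alpha$, let $W_\alpha$ be its pointwise stabiliser and $e_\alpha=|W_\alpha|$. Let $\epsilon_{\alpha,j}\in\mathbb CW_\alpha$ be the idempotent of $\det^j$, and $\mathrm{pr}_\alpha$ the $W_\alpha$-equivariant projector with kernel $\alpha$.

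A parameter $p$ is a family $(h_{\alpha,j})$, $j\in\mathbb Z/e_\alpha$, equal to $(\kappa,0)$ for the hyperplanes $x_a=\zeta x_b$ and to $(h_0,\dots,h_{\ell-1})$ for the hyperplanes $x_a=0$. The algebra $H_p$ is the quotient of $T(\mathfrak h\oplus\mathfrak h^*)\#W$ by $[x,x']=[y,y']=0$ and
$$[y,x]=\langle y,x\rangle+\sum_\alpha\langle \mathrm{pr}_\alpha y,x\rangle\, e_\alpha\sum_j(h_{\alpha,j}-h_{\alpha,j-1})\epsilon_{\alpha,j}.\tag{1}$$
Put $z_j=h_j+j/\ell$ for $0\le j<\ell$ and write $p=(\kappa,z)$. Adding a constant to all $z_j$ does not change $H_p$. In [GL], $z_j=\kappa s_j$ with $s_0=s_\ell$.

The category $\mathcal O_p$ consists of the finitely generated modules on which $\mathfrak h$ acts locally nilpotently. Its standard modules $\Delta(\lambda)$ and simple modules $L(\lambda)$ are indexed by multipartitions $\lambda=(\lambda^{(0)},\dots,\lambda^{(\ell-1)})$ of $n$, where the component $j$ belongs to the character $\det^j$ of $\mu_\ell$. The group $\mathfrak S_\ell$ permutes these components and the $z_j$. Supports are taken in $\mathfrak h/W$.

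### 1.2. Main results

Let $e$ be the trivial idempotent of $W$. The parameter $p$ is *spherical* if $H_peH_p=H_p$.

**Theorem A.** *For spherical $p$ and $\sigma\in\mathfrak S_\ell$ there is a support-preserving equivalence $\mathcal O_p\to\mathcal O_{\sigma p}$ taking $\Delta(\lambda)$ to $\Delta(\sigma\lambda)$.*

This is [GL, Theorem A] without its hypothesis $\kappa\ne0,1$. The central result is the next one.

**Theorem B.** *Suppose that $\kappa'-\kappa\in\mathbb Z$ and $z'-\sigma z\in\mathbb Z^\ell+\mathbb C(1,\dots,1)$ for some $\sigma\in\mathfrak S_\ell$. Then there is a support-preserving triangulated equivalence $D^b(\mathcal O_p)\to D^b(\mathcal O_{p'})$.*

This is [GL, Theorem B] in its stronger form, with supports and permutations. Webster [W1] obtained derived equivalences for changes of charge from a diagrammatic model. Losev [L1] proved the conjecture for all complex reflection groups. He compares opposite chambers, realizes Ringel duality by a Harish-Chandra bimodule, and degenerates that bimodule from a generic point of each wall. Step (b) is a version of the first of these stages, and we prove it in full. Step (a) replaces the other two.

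The ideal in (a) comes from [IR, BIRS], and its deformed analogue for $n=1$ is studied in [CBK]. Our functors are derived counterparts of the reflection functors of [CBH, Ga], which are equivalences for generic parameters. The lifting argument is Rickard's [Ri2], and [GL] uses a similar one for the Procesi bundle.

For the last theorem put $\lambda^\star=((\lambda^{(\ell-1)})^t,\dots,(\lambda^{(0)})^t)$. Given integers $s_0>\dots>s_{\ell-1}$, let $\mathcal O^{\rm par}$ be the degree $n$ sum of blocks of parabolic category $\mathcal O$ defined in [BK], for the Levi subalgebra $\mathfrak{gl}_{n+s_0-s_{\ell-1}}\times\dots\times\mathfrak{gl}_{n+s_0-s_1}\times\mathfrak{gl}_n$. Its parabolic Verma modules $N(\nu)$ are indexed by $\ell$-multipartitions of $n$.

**Theorem C.** *Let $\kappa\notin\mathbb Q$ and $z_j=\kappa s_j$.*

1. *There is an equivalence $\mathcal O_p\to\mathcal O^{\rm par}$ taking $\Delta(\lambda)$ to $N(\lambda^\star)$.*
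2. *$L(\lambda)$ is finite dimensional if and only if $\lambda^\star$ is a highest weight vertex in the crystal of the $\mathfrak{gl}_\infty$ Fock space of charge $(-s_{\ell-1},\dots,-s_0)$.*

As in [GL], the Lie-theoretic input is [BK]. We avoid $q$-Schur and KLR algebras by using a weight space in place of the KZ functor, an idea from [W2]. We do not reprove the further compatibilities of this equivalence with KZ and $i$-induction given in [GL].

### 1.3. Structure of the paper

Section 2 collects standard facts. Section 3 carries out (a) and proves Theorem A. Section 4 carries out (b) and proves Theorem B. Section 5 proves Theorem C and is independent of Sections 3 and 4.

## 2. Reminder on category $\mathcal O$

### 2.1. Euler element and duality

The element $\mathsf{eu}=\sum_a x_ay_a+\sum_{\alpha,j}e_\alpha h_{\alpha,j}\epsilon_{\alpha,j}$ satisfies $[\mathsf{eu},x]=x$ and $[\mathsf{eu},y]=-y$. It acts on $\lambda\subset\Delta(\lambda)$ by
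$$c_\lambda(p)=\ell\sum_j z_j|\lambda^{(j)}|+\ell\kappa\Big(\mathrm{ct}(\lambda)+\tbinom n2\Big)-\mathrm{ht}(\lambda).\tag{2}$$
Here $\mathrm{ct}(\lambda)$ is the sum of the contents of the boxes and $\mathrm{ht}(\lambda)=\sum_j j|\lambda^{(j)}|$. The function $c_\lambda$ is linear in the $h_{\alpha,j}$, and linear operations on parameters always refer to these coordinates.

The anti-automorphism $x_a\leftrightarrow y_a$, $w\mapsto w^T$ turns the graded dual into a duality $M\mapsto M^\vee$ of $\mathcal O_p$. Since $w^T$ is conjugate to $w$, it fixes the simples and hence supports. The costandard modules are $\nabla(\lambda)=\Delta(\lambda)^\vee$.

### 2.2. Localization

If $f$ lies in $\mathbb C[\mathfrak h]^W$ or $S(\mathfrak h)^W$, then $\operatorname{ad}f$ is locally nilpotent on $H_p$. So there is an exact localization $M\mapsto M_f$.

**Lemma.** *$D^b(\mathcal O_p)$ is the full subcategory of $D^b(H_p\text{-mod})$ on which $M_f=0$ for all $f\in S(\mathfrak h)^W$ without constant term. The support of $M$ is cut out by the $f\in\mathbb C[\mathfrak h]^W$ with $M_f=0$.*

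*Proof.* The only issue is that Ext groups in $\mathcal O_p$ and over $H_p$ agree, as in [E, Proposition 4.4]. The standards generate $D^b(\mathcal O_p)$, and so do the costandards. Now $\mathrm{Ext}^*_{H_p}(\Delta(\lambda),\nabla(\mu))=\mathrm{Ext}^*_{S(\mathfrak h)\#W}(\lambda,\nabla(\mu))$. This is $\delta_{\lambda\mu}\mathbb C$ in degree zero, because $\nabla(\mu)$ is the graded dual of a free $S(\mathfrak h)$-module. The answer in $\mathcal O_p$ is the same. ∎

### 2.3. KZ, induction and restriction

The following facts hold for $W$ and its parabolic subgroups, with parameters in $k=\mathbb C$ or $k=\mathbb C[[t]]$. For the deformed versions see also [RSVV, §6] and [L1, §2].

**(F1)** [GGOR, Ro] $\mathcal O_p$ is a highest weight category over $k$, in which $\lambda<\mu$ means that $c_\lambda-c_\mu\in\mathbb Z_{>0}$ at $t=0$. Over a field, if no $c_\lambda-c_\mu$ is a nonzero integer, then $\mathcal O_p$ is semisimple.

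**(F2)** [GGOR, §5] Let $\mathcal H$ be the quotient of $k[\pi_1(\mathfrak h^{\rm reg}/W)]$ by the relations $\prod_j(T_\alpha-q_{\alpha,j})=0$, where $q_{\alpha,j}=\exp2\pi\sqrt{-1}(h_{\alpha,j}+j/e_\alpha)$. Monodromy defines a functor $\mathsf{KZ}:\mathcal O_p\to\mathcal H\text{-mod}$. It is represented by a projective $P_{\sf KZ}$ with $\mathsf{KZ}(P_{\sf KZ})=\mathcal H$, and it is fully faithful on projectives. The module $\mathsf{KZ}\Delta(\lambda)$ is $k$-free of rank $\dim\lambda$, and the full twist acts on it by $\exp(2\pi\sqrt{-1}\,c_\lambda)$. In rank one, $T_\alpha$ acts on $\mathsf{KZ}\Delta(\det^j)$ by $q_{\alpha,j}$.

**(F3)** [BE, Sh] For a parabolic subgroup $W'$ there are exact biadjoint functors $\mathrm{Res}_{W'}$ and $\mathrm{Ind}_{W'}$. Under $\mathsf{KZ}$ they become restriction and induction for the Hecke algebras. For $k=\mathbb C$, the support of $M$ is the union of the images of those $\mathfrak h^{W'}$ for which $\mathrm{Res}_{W'}M\ne0$.

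### 2.4. Recognizing standard objects

The next observation also appears in [GL].

**Lemma.** *If two highest weight structures on one category satisfy $[\Delta_\lambda]=[\Delta'_\lambda]$ in $K_0$ for all $\lambda$, then $\Delta_\lambda\cong\Delta'_\lambda$.*

*Proof.* The head of $\Delta'_\lambda$ is $L_{\rho(\lambda)}$ for a permutation $\rho$. It occurs in $\Delta_\lambda$, so $\rho(\lambda)\le\lambda$ for all $\lambda$, and $\rho=1$. Thus $\Delta'_\lambda$ has head $L_\lambda$ and composition factors $\le\lambda$. It is therefore a quotient of $\Delta_\lambda$, of the same length. ∎

## 3. Equivalences from a tilting ideal

### 3.1. Main result

Fix $1\le i<\ell$ and let $\sigma=(i-1\ \ i)\in\mathfrak S_\ell$.

**Proposition.** *For every $p$ there is an equivalence $F:D(H_p)\to D(H_{\sigma p})$ of derived categories such that:*

1. *$F$ restricts to a support-preserving equivalence $D^b(\mathcal O_p)\to D^b(\mathcal O_{\sigma p})$;*
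2. *$F\Delta(\lambda)$ is a module with the same class in $K_0$ as $\Delta(\sigma\lambda)$;*
3. *$F(H_pe)\cong H_{\sigma p}e$.*

The proof occupies 3.2–3.5.

### 3.2. The ideal

Let $\Pi=\mathbb C[x,y]\#\mu_\ell$, with idempotents $\epsilon_j$, so that $x\epsilon_j=\epsilon_{j-1}x$ and $y\epsilon_j=\epsilon_{j+1}y$. Put $I=\Pi(1-\epsilon_i)\Pi$. Then $I\epsilon_j=\Pi\epsilon_j$ for $j\neq i$, and $I\epsilon_i=(x,y)\epsilon_i$ has the Koszul resolution
$$0\to\Pi\epsilon_i\to\Pi\epsilon_{i-1}\oplus\Pi\epsilon_{i+1}\to I\epsilon_i\to0 .$$
It follows that $\mathrm{Hom}(I,\Pi)=\Pi$ and $\mathrm{Hom}(I,\Pi/I)=0$, and that $\mathrm{Ext}^1(I,\Pi)$ and $\mathrm{Ext}^1(I,\Pi/I)$ are one-dimensional. The map between the last two is onto, as $I$ has projective dimension one, so it is bijective. Hence $\mathrm{RHom}_\Pi(I,I)=\Pi$, acting by right multiplication. The same holds with the sides exchanged.

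Now let
$$A=\Pi^{\otimes n}\#\mathfrak S_n=S(\mathfrak h\oplus\mathfrak h^*)\#W,\qquad X_0=I^{\otimes n}\#\mathfrak S_n\subset A .$$
By the Künneth formula, *the derived endomorphism ring of $X_0$ on either side is $A$, acting on the other side.*

### 3.3. Deformation

Let $\mathbf H$ be the $\mathbb C[\hbar]$-algebra obtained by multiplying the right side of (1) by $\hbar$. Then $\mathbf H/\hbar=A$ and $\mathbf H/(\hbar-1)=H_p$. Give $x,y,\hbar$ the bidegrees $(1,0),(0,1),(1,1)$. We use the following consequence of the graded Nakayama lemma.

**(N)** Let $C$ be a complex of graded free $\mathbb C[\hbar]$-modules, each bounded below. If $C/\hbar C$ has cohomology only in degree zero, then so does $C$, and $\mathrm H^0(C)$ is free with reduction $\mathrm H^0(C/\hbar C)$.

Take a finite resolution $P$ of the right $A$-module $X_0$ by finitely generated bigraded projectives. Lift its terms to $\mathbf H$, and its differential to a bigraded map $d$. If $d^2=\hbar^mo$, then $o$ is a $2$-cocycle of $\mathrm{End}^\bullet(P)$ modulo $\hbar$. As $\mathrm{Ext}^2(X_0,X_0)=0$, we can correct $d$ by a multiple of $\hbar^m$ so that $\hbar^{m+1}$ divides $d^2$. For degree reasons this process ends with $d^2=0$.

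By (N), the resulting complex $\mathbf P$ resolves a $\mathbb C[\hbar]$-free module $\mathbf X$ with $\mathbf X/\hbar=X_0$. By (N) again, $\mathrm{REnd}_{\mathbf H}(\mathbf X)$ is an algebra $\mathbf H'$, free over $\mathbb C[\hbar]$, with $\mathbf H'/\hbar=A$. Apply (N) once more, using a finite projective resolution of $\mathbf X$ over $\mathbf H'$. It shows that $\mathrm{REnd}_{\mathbf H'}(\mathbf X)$ is $\mathbf H$, acting on the right.

Set $\hbar=1$. We obtain an $H'$-$H_p$-bimodule $X$, perfect on both sides, such that each algebra is the derived endomorphism ring of $X$ over the other. By tilting theory [Ri1],
$$F=X\otimes^L_{H_p}-:D(H_p)\to D(H')$$
is an equivalence. It restricts to the bounded derived categories of finitely generated modules.

### 3.4. The new parameter

In bidegrees $(m,0)$ and $(0,m)$ the algebra $\mathbf H'$ equals $A$. So $W$, $\mathfrak h$ and $\mathfrak h^*$ lift uniquely to $\mathbf H'$ and generate it, with $[x,x']=[y,y']=0$ and $[y,x]\in\hbar\,\mathbb CW$. By [EG, Theorem 1.3], relations of this kind have the PBW property only if they define a Cherednik algebra. Thus $H'$ is given by (1) for some $p'$, with the term $\langle y,x\rangle$ multiplied by some $b\in\mathbb C$.

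Let $\deg$ be the first degree minus the second. The homogenized Euler elements satisfy $[\mathbf{eu},a]=\hbar\deg(a)a$ in $\mathbf H$ and $[\mathbf{eu}',a]=b\hbar\deg(a)a$ in $\mathbf H'$. The operator
$$\theta(u)=u\,\mathbf{eu}+\hbar\deg(u)\,u$$
on $\mathbf X$ is right $\mathbf H$-linear, so $\theta\in\mathbf H'$. It has bidegree $(1,1)$ and reduces to the central element $\sum x_ay_a$ of $A$. Hence $\mathbf{eu}'=\theta+\hbar g$ with $g\in\mathbb CW$. Since $[\theta,x]=\hbar x$, we get $[g,x]=(b-1)x$ for all $x\in\mathfrak h^*$. This forces $g\in\mathbb C$ and $b=1$. So $H'=H_{p'}$, and on $X$
$$\mathsf{eu}'u=u\,\mathsf{eu}+(\deg u+g)u.\tag{3}$$

To find $p'$, put $\delta_j=\Pi\epsilon_j/\Pi y\epsilon_j$. As $y$ is not a zero divisor, $I\otimes^L_\Pi\delta_j$ is the module $I\epsilon_j/Iy\epsilon_j$. There are three cases.

- For $j\ne i-1,i$ it is $\delta_j$.
- For $j=i$ it has basis $x,x^2,\dots$. As a graded $\mu_\ell$-module it is $\delta_{i-1}$ with degrees raised by one.
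- For $j=i-1$ it has basis $y,1,x,\dots$. As a graded $\mu_\ell$-module it is $\delta_i$ with degrees lowered by one.

The $A$-module $\mathbb C[\mathfrak h]\otimes\lambda$ is induced from $\bigotimes_j(\delta_j^{\otimes|\lambda^{(j)}|}\otimes\lambda^{(j)})$, and $X_0\otimes_A^L-$ replaces each $\delta_j$ by $I\otimes_\Pi\delta_j$. Apply (N) to $\mathbf P\otimes_{\mathbf H}(\mathbb C[\hbar][\mathfrak h]\otimes\lambda)$. We find that $F\Delta(\lambda)$ is a module whose graded $W$-character is that of $\Delta(\sigma\lambda)$, with degrees raised by
$$d(\lambda)=|\lambda^{(i)}|-|\lambda^{(i-1)}|=\mathrm{ht}(\lambda)-\mathrm{ht}(\sigma\lambda).$$
By (3), $\mathsf{eu}'$ acts on its degree $m$ part by $c_\lambda(p)+m+g$. The lowest part is $\sigma\lambda$ and is killed by $\mathfrak h$. Therefore, using (2),
$$c_{\sigma\lambda}(p')=c_\lambda(p)+d(\lambda)+g=c_{\sigma\lambda}(\sigma p)+g\qquad\text{for all }\lambda .$$
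Take $\lambda$ to be a single row or column in a single component. This gives $\kappa'=\kappa$ if $n\geq 2$, and $z'=\sigma z$ up to a common summand. For $n=1$ the algebra does not involve $\kappa$. So $H'=H_{\sigma p}$.

The modules $F\Delta(\lambda)$ and $\Delta(\sigma\lambda)$ now have the same character for $\mathsf{eu}'$ and $W$. This proves part 2.

### 3.5. Category $\mathcal O$ and supports

Let $f\in\mathbb C[\mathfrak h]^W$. It is central in $A$, so $\operatorname{ad}f:u\mapsto fu-uf$ maps $\mathbf X$ into $\hbar\mathbf X$. This map preserves the second degree, which is at least $m$ on $\hbar^m\mathbf X$. So $\operatorname{ad}f$ is locally nilpotent on $\mathbf X$. The same argument applies to $f\in S(\mathfrak h)^W$, using the first degree.

Inverting $f$ on one side of $X$ therefore inverts it on the other, and $(FM)_f\cong F(M_f)$. So $(FM)_f=0$ if and only if $M_f=0$. Lemma 2.2 gives part 1.

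Finally, $i\ne0$ gives $X_0e=Ae$. Lift $e\in X_0$ to $u\in e\mathbf Xe$ of bidegree $(0,0)$. The map $\mathbf H'e\to\mathbf Xe$, $a\mapsto au$, is bijective modulo $\hbar$, and hence bijective. This proves part 3. ∎

### 3.6. Proof of Theorem A

It suffices to treat $\sigma=(i-1\ \ i)$, provided we show that $\sigma p$ is spherical. By part 3, $e\mathrm H^m(FM)\cong e\mathrm H^m(M)$ for every complex $M$. Since $p$ is spherical, $e$ kills no nonzero $H_p$-module. As $F$ is an equivalence, it then kills no nonzero $H_{\sigma p}$-module, so $\sigma p$ is spherical. The same formula shows that $FM$ is a module exactly when $M$ is. Parts 1 and 2 and Lemma 2.4 finish the proof. ∎

## 4. Derived equivalences

### 4.1. Main results of the section

Write $p\sim p'$ if there is a support-preserving equivalence $D^b(\mathcal O_p)\to D^b(\mathcal O_{p'})$. Define $\bar p$ by $\bar h_{\alpha,j}=-h_{\alpha,-j}$, so that $c_\lambda(\bar p)=-c_{\lambda^*}(p)$, where $\lambda^*$ is the dual representation.

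**Lemma** (cf. [GGOR, §4]). *$p\sim\bar p$.*

*Proof.* The functor $\mathrm{RHom}_{H_p}(-,H_p)$ is an anti-equivalence from perfect complexes of left modules to perfect complexes of right modules. It commutes with the localizations of 2.2. By (1), the map $x\mapsto x$, $y\mapsto-y$, $w\mapsto\det(w)w^{-1}$ identifies $H_p^{\rm op}$ with $H_{\bar p}$. Lemma 2.2 now gives a support-preserving anti-equivalence $D^b(\mathcal O_p)\to D^b(\mathcal O_{\bar p})$. Compose it with $M\mapsto M^\vee$. ∎

Call a real parameter $\xi$ *adapted* to $p$ if, for $W$ and for each $W_\alpha$,
$$c_\lambda(p)-c_\mu(p)\in\mathbb Z_{>0}\ \Longrightarrow\ c_\lambda(\xi)>c_\mu(\xi).$$
For $W_\alpha$ we have $c_{\det^j}=e_\alpha h_{\alpha,j}$.

**Proposition.** *Let $n\geq2$ and suppose that all $h'_{\alpha,j}-h_{\alpha,j}$ are integers. If $\xi$ is adapted to $p$ and $-\xi$ is adapted to $p'$, there is a support-preserving equivalence $\mathcal O_p\to\mathcal O_{\overline{p'}}$.*

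The proof, in 4.3–4.7, follows Rouquier's uniqueness argument [Ro, §4]. Projectives induced from rank one remove his restrictions on the parameters, as in [RSVV, L1, W1].

### 4.2. Proof of Theorem B

Let $\chi(w)$ be the product of the nonzero entries of $w$. Twisting by $w\mapsto\chi(w)w$ replaces $z$ by $(z_1,\dots,z_{\ell-1},z_0+1)$, up to a common summand. This rotation and $\mathfrak S_\ell$ generate $\mathfrak S_\ell\ltimes\mathbb Z^\ell$. By Proposition 3.1, we may therefore permute $z$ and shift it by $\mathbb Z^\ell$ without changing the class of $p$ under $\sim$. This settles $n=1$.

For $n\ge2$ we may assume that $z'-z\in\mathbb Z^\ell$. After exchanging $p$ and $p'$, or passing through a third parameter, we may also assume that $\operatorname{Re}\kappa\ge0\ge\operatorname{Re}\kappa'$.

Let $\xi$ have $\kappa$-coordinate $1$ and $h_j$-coordinate $\xi_j=n^{2j+2}$. Replace $h_j$ by $h_j+N\xi_j$ and $h'_j$ by $h'_j-N\xi_j$, for a large integer $N$. We claim that $\xi$ is now adapted to $p$.

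Suppose the component sizes of $\lambda$ and $\mu$ differ. Then $\sum_j\xi_j(|\lambda^{(j)}|-|\mu^{(j)}|)$ is a nonzero multiple of $n^2$, while $|\mathrm{ct}(\lambda)-\mathrm{ct}(\mu)|<n^2$. So this sum determines the sign of both $c_\lambda(\xi)-c_\mu(\xi)$ and $\operatorname{Re}(c_\lambda(p)-c_\mu(p))$. If the sizes agree, the second number is $\operatorname{Re}\kappa$ times the first. The conditions for $W_\alpha$ are immediate, and the claim follows.

Likewise $-\xi$ is adapted to $p'$. By 4.1, $p\sim\overline{p'}\sim p'$. ∎

### 4.3. Two covers of one Hecke algebra

Let $R=\mathbb C[[t]]$, with fraction field $\mathbb K$, and put
$$\mathcal C=\mathcal O_{p+t\xi},\qquad\mathcal C'=\mathcal O_{\overline{p'+t\xi}}.$$
Their Hecke parameters satisfy $q'_{\alpha,j}=q_{\alpha,-j}^{-1}$. Complex conjugation of $\mathfrak h^{\rm reg}/W$ inverts the standard braid generators $T_0,\dots,T_{n-1}$ and the full twist. So it identifies the two Hecke algebras, compatibly with the standard parabolic subalgebras. We use it to view both KZ functors as landing in $\mathcal H$-mod.

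Define the *slope* of $u\in R^\times$ as $u'(0)/(2\pi\sqrt{-1}\,u(0))$. The slope of $\lambda$ is that of the scalar by which the full twist acts on $\mathsf{KZ}\Delta(\lambda)$. It is $c_\lambda(\xi)$ for $\mathcal C$ and $-c_\lambda(\bar\xi)=c_{\lambda^*}(\xi)$ for $\mathcal C'$. By hypothesis, both categories and their analogues for each $W_\alpha$ satisfy:

$(*)$ if $c_\lambda-c_\mu\in\mathbb Z_{>0}$ at $t=0$, then $\lambda$ has larger slope than $\mu$.

By (F1), both become semisimple over $\mathbb K$. We now reconstruct $\mathcal C$ and its KZ functor from $\mathcal H$, using only $(*)$. The same construction applies to $\mathcal C'$.

### 4.4. Rank one

For $W_\alpha$, write $\Delta(j)$ for $\Delta(\det^j)$ and $q_j$ for the eigenvalue of $T=T_\alpha$ on its KZ image. At $t=0$, relation (1) gives
$$yx^mv=(m+c_r-c_{r-m})\,x^{m-1}v$$
for the generator $v$ of $\Delta(r)$. So $L(j)$ occurs in $\Delta(r)$ at most once, and it occurs exactly when $q_r\equiv q_j\pmod t$ and $c_j-c_r\ge0$. By $(*)$, this says that $q_r\equiv q_j$ and $\mathrm{slope}(q_r)\le\mathrm{slope}(q_j)$.

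By BGG reciprocity, these $\Delta(r)$ are the standard factors of the indecomposable projective $P(j)$. By (F2), $\mathsf{KZ}P(j)/t$ is indecomposable, so it is a single Jordan block. Hence $\mathsf{KZ}P(j)$ is cyclic, and
$$\mathsf{KZ}P(j)\cong R[T]\Big/\prod\nolimits_r(T-q_r),$$
with the product over the $r$ just described. Thus, if $P_\alpha=\bigoplus_jP(j)$, the module $\mathsf{KZ}P_\alpha$ depends only on the set $\{q_j\}$.

Let $\alpha$ run over the two hyperplanes $x_1=0$ and $x_1=x_2$, and put
$$Q=P_{\sf KZ}\oplus\bigoplus_\alpha\mathrm{Ind}_{W_\alpha}P_\alpha,\qquad B=\mathrm{End}(Q)^{\rm op},\qquad\pi=\mathrm{Hom}(Q,-).$$
By (F3), $Q$ is projective and $\mathsf{KZ}\,Q$ is the same for $\mathcal C$ and $\mathcal C'$. By (F2), so are the algebra $B$ and the idempotent $\eta\in B$ of the first summand. We have $\eta B\eta=\mathcal H$ and $\mathsf{KZ}=\eta\pi$.

### 4.5. Extensions

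Let $\mathcal C^\Delta$ be the subcategory of standardly filtered objects.

**Lemma.** *For $M,N\in\mathcal C^\Delta$, the map $\mathrm{Ext}^m_{\mathcal C}(M,N)\to\mathrm{Ext}^m_B(\pi M,\pi N)$ is bijective for $m=0,1$.*

*Proof.* We first show that $\pi L=0$ implies $\mathrm{Ext}^m(L,N)=0$ for $m\le2$. Since $\mathsf{KZ}$ is faithful over $\mathbb K$, the object $L$ is $t$-torsion, and we may assume $tL=0$. Then $\mathrm{Ext}^m_{\mathcal C}(L,N)=\mathrm{Ext}^{m-1}_{\mathcal C/t}(L,N/t)$.

All $\mathrm{Res}_{W_\alpha}L$ vanish, so the support of $L$ has codimension at least two. The module $N/t$ is free over $\mathbb C[\mathfrak h]$. Hence $\mathrm{Hom}(L,N/t)=0$, and every extension of $L$ by $N/t$ splits over $\mathbb C[\mathfrak h]$. The $\mathbb C[\mathfrak h]$-torsion of such an extension is then a submodule for the Cherednik algebra which maps isomorphically to $L$. This proves the claim.

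Let $G$ be the right adjoint of $\pi$, and $Z$ the cone of $N\to\mathrm RG(\pi N)$. The cohomology of $Z$ lies in $\mathcal C$ and is killed by $\pi$. If $L=\mathrm H^m(Z)$ is its lowest nonzero term, then
$$0\ne\mathrm{Hom}(L,Z[m])=\mathrm{Ext}^{m+1}(L,N),$$
because $\mathrm{RHom}(L,\mathrm RG(\pi N))=0$. So $m\ge2$. Applying $\mathrm{RHom}(M,-)$ to $N\to\mathrm RG(\pi N)$ gives the lemma. ∎

### 4.6. Standard objects

The simple $B_{\mathbb K}$-modules are the $\pi\Delta(\lambda)_{\mathbb K}$, and their slopes can be read from the full twist in $\eta B\eta$. Let $B_{\le a}$ be the intersection of $B$ with the sum of the simple submodules of $B_{\mathbb K}$ of slope at most $a$.

By $(*)$, $\mathrm{Ext}^1(\Delta(\lambda),\Delta(\mu))=0$ unless $\mu$ has smaller slope than $\lambda$. So $Q$ has an increasing filtration $Q_{\le a}$ whose $a$-th quotient is a direct sum of standards of slope $a$. Every standard occurs, since $\mathrm{Hom}(P_{\sf KZ},\Delta(\lambda))\ne0$. As $\pi(Q/Q_{\le a})$ is $R$-free, $\pi Q_{\le a}=B_{\le a}$. The modules $\pi\Delta(\lambda)$ are therefore the indecomposable summands of the quotients $B_{\le a}/B_{<a}$. They are the same for $\mathcal C$ and $\mathcal C'$.

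By Lemma 4.5, $\pi$ identifies both $\mathcal C^\Delta$ and $\mathcal C'^\Delta$ with the exact category of $B$-modules filtered by these summands. The projectives of a highest weight category are the $\mathrm{Ext}^1$-projective objects of its standardly filtered subcategory. We obtain an $R$-linear equivalence $\mathcal C\to\mathcal C'$ commuting with $\mathsf{KZ}$. On objects killed by $t$ it gives an equivalence $\mathcal O_p\to\mathcal O_{\overline{p'}}$.

### 4.7. Supports

Let $P_1\to P_0\to M\to0$ be a projective presentation in either category at $t=0$, and let $W'$ be a standard parabolic subgroup. By (F3), $\mathrm{Res}_{W'}$ preserves projectives. So $\mathrm{Res}_{W'}M=0$ exactly when $\mathrm{Res}_{W'}P_1\to\mathrm{Res}_{W'}P_0$ is a split epimorphism. By (F2) and (F3), this holds exactly when $\mathsf{KZ}P_1\to\mathsf{KZ}P_0$ is a split epimorphism over the Hecke algebra of $W'$. Our equivalence preserves the last condition, and hence preserves supports. This proves Proposition 4.1. ∎

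## 5. Comparison with parabolic category $\mathcal O$

In this section $\kappa\notin\mathbb Q$ and $z_j=\kappa s_j$. Put $J=\{0,\dots,\ell-1\}^n$, ordered componentwise.

### 5.1. The Brundan–Kleshchev theorem

Let $\mathsf H$ be the quotient of the degenerate affine Hecke algebra of $\mathfrak S_n$, with polynomial generators $\mathsf L_a$, by $\prod_j(\mathsf L_1+s_j)=0$. It has basis $w\mathsf L^{\mathbf k}$ with $w\in\mathfrak S_n$ and $\mathbf k\in J$. For weakly decreasing $\mathbf j\in J$ put
$$m_{\mathbf j}=\prod_a\prod_{0\le k<j_a}(\mathsf L_a+s_k).$$
To a multipartition $\mu=(\mu^1,\dots,\mu^\ell)$ of $n$ attach the weakly decreasing $\mathbf j$ with $|\mu^r|$ entries equal to $\ell-r$. Let $e_\mu\in\mathsf H$ be the trivial idempotent of the row Young subgroup of $\mu$, and put $M(\mu)=\mathsf Hm_{\mathbf j}e_\mu$.

Let $K_{\nu\mu}$ count the semistandard fillings of the components of $\nu$ in which the symbol $(a,r)$ is used $\mu^r_a$ times, and only in components $1,\dots,r$. This matrix is unitriangular.

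**Theorem** [BK, §§4, 6]. *There are projectives $Z_\mu\in\mathcal O^{\rm par}$ with $\dim\mathrm{Hom}(Z_\mu,N(\nu))=K_{\nu\mu}$, and a functor $\mathcal O^{\rm par}\to\mathsf H\text{-mod}$ which is fully faithful on projectives and sends $Z_\mu$ to $M(\mu)$.*

We construct projectives $P_\mu\in\mathcal O_p$ with the same properties, with $\Delta(\lambda)$ in place of $N(\lambda^\star)$. This proves Theorem C(1). Indeed, by unitriangularity both families span $K_0$, so their sums are projective generators. We get an equivalence sending $P_\mu$ to $Z_\mu$ and $[\Delta(\lambda)]$ to $[N(\lambda^\star)]$, and Lemma 2.4 applies.

### 5.2. Weight spaces

By (2), the eigenvalues of $\mathsf{eu}$ on $M\in\mathcal O_p$ lie in $\kappa\mathbb Z\oplus\mathbb Z$. Grade $M$ by their second component, so that $\Delta(\lambda)$ is generated in degree $-\mathrm{ht}(\lambda)$. For $\mathbf j\in J$ let $\epsilon_{\mathbf j}=\epsilon_{j_1}\otimes\dots\otimes\epsilon_{j_n}$, and let $M_{\mathbf j}$ be the part of $\epsilon_{\mathbf j}M$ of degree $-|\mathbf j|$. Then
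$$\Delta(\lambda)_{\mathbf j}=\bigoplus_{\mathbf k\in J,\ \mathbf k\ge\mathbf j}x^{\mathbf k-\mathbf j}\otimes\epsilon_{\mathbf k}\lambda,\tag{4}$$
and $\epsilon_{\mathbf j}\Delta(\lambda)$ vanishes in lower degrees. In particular $y_a^\ell$ kills $M_{\mathbf 0}$ for every $M$.

The exact functor $M\mapsto M_{\mathbf j}$ is represented by a projective $P_{\mathbf j}$, generated by a vector $v_{\mathbf j}$. The multiplicity of $\Delta(\lambda)$ in $P_{\mathbf j}$ is $\dim\nabla(\lambda)_{\mathbf j}=\dim\Delta(\lambda)_{\mathbf j}$. By (4), $\dim\Delta(\lambda)_{\mathbf 0}=\dim\lambda$, and hence
$$\dim(P_{\mathbf j})_{\mathbf 0}=\sum_{\mathbf k\ge\mathbf j}\dim\epsilon_{\mathbf k}\mathbb CW=n!\prod_a(\ell-j_a).\tag{5}$$
Also $\dim M_{\mathbf 0}=\dim\mathsf{KZ}M$ for all $M$, since this holds for standards. So $P_{\mathbf 0}\cong P_{\sf KZ}$.

### 5.3. Dunkl–Opdam elements

Let $r_{ab}$ be the average of the $\ell$ reflections in the hyperplanes $x_a=\zeta x_b$. Then $r_{ab}\epsilon_{\mathbf j}$ is $(a\,b)\epsilon_{\mathbf j}$ if $j_a=j_b$, and zero otherwise. Define $u_a$ by
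$$u_a\epsilon_{\mathbf j}=\Big(\ell^{-1}x_ay_a+z_{j_a}+\kappa\sum_{b<a}r_{ab}\Big)\epsilon_{\mathbf j}\qquad(\mathbf j\in J).$$
These elements commute [DO]. The assignments $\mathsf L_a\mapsto-u_a/\kappa$ and $w\mapsto\mathrm{sgn}(w)w$ make $M_{\mathbf 0}$ a module over the degenerate affine Hecke algebra.

For $b\ne a$, relation (1) gives $[y_a,x_by_b]=-\kappa\ell\,y_ar_{ab}$. So $[y_a,u_b]$ is $-\kappa y_ar_{ab}$ for $b<a$ and $-\kappa r_{ab}y_a$ for $b>a$. Moreover $\sum_bu_b$ acts on the image of $\epsilon_{\mathbf j}$ as $\ell^{-1}(\mathsf{eu}+|\mathbf j|)$ plus a constant.

Suppose that $\mathbf j$ is weakly decreasing and $j_b>j_a$ for all $b<a$. Then $x_ay_a\epsilon_{\mathbf j}=\ell(u_a-z_{j_a})\epsilon_{\mathbf j}$. If also $j_a<\ell-1$, the formulas above show that $[y_a,u_b]\epsilon_{\mathbf j}=0$ for all $b$. Raising one entry at a time, we obtain
$$x^{\mathbf j}y^{\mathbf j}\epsilon_{\mathbf 0}=\prod_a\prod_{k<j_a}\ell(u_a-z_k)\,\epsilon_{\mathbf 0}\tag{6}$$
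for weakly decreasing $\mathbf j\in J$, and for $\mathbf j=(\ell,0,\dots,0)$. The last case shows that the action on $M_{\mathbf 0}$ factors through $\mathsf H$.

### 5.4. Projectives

By the PBW theorem and the vanishing of $y_a^\ell v_{\mathbf 0}$, the space $(P_{\mathbf 0})_{\mathbf 0}$ is spanned by the vectors $wx^{\mathbf k}y^{\mathbf k}v_{\mathbf 0}$ with $w\in\mathfrak S_n$ and $\mathbf k\in J$. By (6) and conjugation by $\mathfrak S_n$, they lie in $\mathsf Hv_{\mathbf 0}$. By (5), $\mathsf H\cong(P_{\mathbf 0})_{\mathbf 0}=\mathrm{End}(P_{\mathbf 0})^{\rm op}$. Since $P_{\mathbf 0}\cong P_{\sf KZ}$, the functor $M\mapsto M_{\mathbf 0}$ to $\mathsf H$-mod is fully faithful on projectives.

For weakly decreasing $\mathbf j$, map $P_{\mathbf j}$ to $P_{\mathbf 0}$ by $v_{\mathbf j}\mapsto y^{\mathbf j}v_{\mathbf 0}$. By (6), the image of $(P_{\mathbf j})_{\mathbf 0}$ contains $\mathsf Hm_{\mathbf j}$. This ideal contains the independent elements $w\mathsf L^{\mathbf k}m_{\mathbf j}$ with $\mathbf k\geq\mathbf 0$ and $\mathbf j+\mathbf k\in J$. Their number is (5), so $(P_{\mathbf j})_{\mathbf 0}\cong\mathsf Hm_{\mathbf j}$.

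In $\mathbb CW$, the element $e_\mu$ becomes the sign idempotent of the Young subgroup, which commutes with $y^{\mathbf j}$. Let $P_\mu$ be the summand of $P_{\mathbf j}$ representing $M\mapsto e_\mu M_{\mathbf j}$. Then $(P_\mu)_{\mathbf 0}\cong M(\mu)$. By (4) and Young's rule, $\dim\mathrm{Hom}(P_\mu,\Delta(\lambda))=K_{\lambda^\star\mu}$. This proves Theorem C(1). ∎

### 5.5. Finite dimensional modules

We use a leading term argument in the spirit of [L2]. As $\kappa\notin\mathbb Q$, all simples in category $\mathcal O$ for a symmetric group have full support. By (F3), $L(\lambda)$ is therefore finite dimensional exactly when its restriction to $G(\ell,1,n-1)$ vanishes.

By [Sh] (see [L2, §3] for general parameters), this restriction is a sum of functors $E_i$, $i\in\mathbb Z$, each part of an $\mathfrak{sl}_2$-categorification. On classes of standards, $E_i$ gives the sum over all ways of removing a box of $s$-shifted content $i$. By [CR, Proposition 5.20], the kernel of $E_i$ on $K_0$ is spanned by the simples that $E_i$ kills.

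Each component of $\lambda$ has at most one addable ($+$) or removable ($-$) box of shifted content $i$. List these signs in the order $\ell-1,\dots,0$ of the components. Call $\lambda$ *$i$-reduced* if repeatedly cancelling adjacent pairs $(-,+)$ removes every $-$. This is the signature rule for $\tilde e_{-i}\lambda^\star=0$.

The space $\bigoplus_nK_0\otimes\mathbb C$ is a sum of $\mathfrak{sl}_2$-modules $(\mathbb C^2)^{\otimes m}$ with the sign sequences as bases. So $\ker E_i$ has the usual link basis $v_\lambda$, indexed by the $i$-reduced $\lambda$: replace each cancelled pair by $(-,+)-(+,-)$.

Both $v_\lambda$ and $[L(\lambda)]$ equal $[\Delta(\lambda)]$ plus standards with smaller $\mathrm{ht}$; for $[L(\lambda)]$ this follows from (2) and (F1). Comparing the two bases of $\ker E_i$, we see that $E_iL(\lambda)=0$ exactly when $\lambda$ is $i$-reduced. Taking all $i$ proves Theorem C(2). ∎

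## 6. Problems

**Problem 1.** Find an elementary tilting complex over $A$ whose deformation shifts $\kappa$ by one. It would make Section 4 unnecessary.

**Problem 2.** Decide whether the equivalences constructed here agree with those of [GL] and [L1].
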